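# A short proof of the sharp degree bound for local cut points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Watanabe proved that a local cut point has degree at most $C^2+1$ in a space satisfying the generalized Bishop–Gromov inequality with constant $C$. We give a shorter proof, which yields the optimal bound $C+1$. One application of the inequality shows that each branch at the point has lower density at least $1/(C+1)$, and these densities add up to at most $1$. The same argument bounds the number of ends.

## 1. Setting and results

We use the setting of [6], and quote its results by their numbers in the arXiv version.

Let $(X,d)$ be a complete, locally compact length space. Closed balls are then compact, and any two points are joined by a minimal geodesic [1, §2.5]. Geodesics have unit speed, and $B_r(p)$ denotes an open ball. Let $\mu$ be a Borel measure that is positive and finite on balls. (This is implicit in [6], where (BG) below is written as a quotient of measures.)

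Put $A_{a,b}(p)=\{y: a<d(p,y)<b\}$ for $0<a<b$, and $A_{0,b}(p)=B_b(p)$. For $U\subset X$, let $S_{a,b}(p,U)$ be the set of points of $A_{a,b}(p)$ that lie on a minimal geodesic from $p$ to a point of $U$. For real numbers $k$ and $n\ge1$, put
$$
V(a,b)=\int_a^b \mathsf s_k(t)^{n-1}\,dt,
\qquad\text{where}\quad \mathsf s_k''+k\,\mathsf s_k=0,\quad \mathsf s_k(0)=0,\quad \mathsf s_k'(0)=1 .
$$
As usual, radii are at most $\pi/\sqrt k$ when $k>0$.

**Definition** [6, Definition 3.1]. The space satisfies $\mathrm{BG}(k,n)$ *with constant* $C\ge1$ if
$$
\mu(U)\le C\,\frac{V(r_1,r_2)}{V(s_1,s_2)}\,\mu\big(S_{s_1,s_2}(p,U)\big) \tag{BG}
$$
for all $p\in X$, all $0\le r_1<r_2$ and $0\le s_1<s_2$ with $s_1\le r_1$ and $s_2\le r_2$, and all measurable $U\subset A_{r_1,r_2}(p)$.

We apply (BG) only to $\sigma$-compact sets $U$. For these, $S_{s_1,s_2}(p,U)$ is $\sigma$-compact, hence Borel.

The *degree* $\deg(x)$ is the supremum of the number of components of $W\setminus\{x\}$ over all connected neighborhoods $W$ of $x$. The point $x$ is a *local cut point* if $\deg(x)\ge2$.

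### Previous results

The main theorem of Watanabe's paper [6, Theorem 1.1] states that $\mathrm{BG}(k,n)$ with constant $C$ implies
$$\deg(x)\le C^2+1$$
at every local cut point. His proof adapts an argument of Cheeger and Colding [3, Theorem 5.1]. To my knowledge, it is the simplest proof, and gives the best bound, previously available in this generality. For $k=0$ he deduced, by passing to a Gromov–Hausdorff limit, that $X$ has at most $C^2+1$ ends [6, Corollary 1.2].

Some special cases have other treatments.

- For graphs with length measure, Watanabe obtained $\deg(x)\le C+1$ by computing both sides of (BG) [6, Proposition 4.5].
- For Ricci limit spaces, $\deg(x)\le2$ also follows from the splitting theorem of [2]; see [6, Proposition 4.3]. This route does not extend to our setting: even topological splitting fails under the measure contraction property [4].
- Watanabe later proved that metric measure spaces with nonnegative Ricci curvature have at most two ends [5].

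### What is new

Call $O$ a *branch at* $x$ if it is a nonempty, relatively open and closed subset of $W\setminus\{x\}$, for some connected neighborhood $W$ of $x$. Write $P_\varepsilon=B_\varepsilon(x)\setminus\{x\}$.

**Theorem 1.** *Let $(X,d,\mu)$ satisfy $\mathrm{BG}(k,n)$ with constant $C$, where $k\in\mathbb R$, $n\ge1$ and $C\ge1$. Then every branch $O$ at a point $x$ satisfies*
$$
\liminf_{\varepsilon\to0}\frac{\mu(P_\varepsilon\cap O)}{\mu(P_\varepsilon)}\ge\frac1{C+1}. \tag{1}
$$
*Consequently $\deg(x)\le C+1$. In particular, $\deg(x)\le C^2+1$.*

Thus local cut points have degree two whenever $C<2$, whereas [6] requires $C<\sqrt2$.

Section 2 contains the entire proof. The remaining sections are supplements. Section 3 improves the bound on ends to $C+1$, and Section 4 shows that all these bounds are optimal.

## 2. Proof of Theorem 1

**The density of a branch.** Let $O\subset W\setminus\{x\}$ be a branch. Its closure contains $x$, since otherwise $O$ would be open and closed in the connected set $W$. So we can fix $p\in O$ with $l=d(p,x)$ so small that $B_{2l}(p)\subset W$, and $2l<\pi/\sqrt k$ if $k>0$.

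Let $0<\varepsilon<l$ and $U=P_\varepsilon\setminus O$. A minimal geodesic from $p$ to a point $z\in U$ is shorter than $2l$, so it stays in $W$ and can leave $O$ only through $x$. It therefore runs in $O$ until it reaches $x$ at time $l$, and then continues for time $d(x,z)\in(0,\varepsilon)$. Hence
$$
U\subset A_{l,\,l+\varepsilon}(p),\qquad S_{l-\varepsilon,\,l}(p,U)\subset P_\varepsilon\cap O,
$$
and (BG) gives
$$
\mu(P_\varepsilon)=\mu(P_\varepsilon\cap O)+\mu(U)\le\left(1+C\,\frac{V(l,l+\varepsilon)}{V(l-\varepsilon,l)}\right)\mu(P_\varepsilon\cap O).
$$
The fraction tends to $1$ as $\varepsilon\to0$, because $\mathsf s_k$ is continuous and positive at $l$. Also $0<\mu(P_\varepsilon)<\infty$, because $P_\varepsilon$ is nonempty, open and bounded. This proves (1).

**Counting.** If $W\setminus\{x\}$ has at least $m$ components, it can be partitioned into $m$ branches: as long as there are fewer than $m$ pieces, one of them is disconnected and can be split. Adding (1) over these branches gives $m/(C+1)\le1$. $\square$

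**Comparison with the original proof.** The use of thin annuli on the two sides of $x$ comes from [6], following [3]. Watanabe's argument has two stages. He first applies (BG) to a piece of one branch, from a base point in each of the other branches, and obtains $m-1$ disjoint auxiliary sets. He then applies (BG) to their union, from a base point in the first branch, in order to return to the piece he started with. Each stage costs a factor $C$.

The proof above has no round trip and no auxiliary sets to carry from one stage to the next. It compares a branch directly with its complement, as Watanabe did for graphs. The new observation is that neither measure has to be computed, because the comparison is already a lower bound on density.

## 3. Ends

The same argument works at infinity, with a compact set in place of $x$. It needs no compactness or stability theorem for Gromov–Hausdorff convergence.

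**Theorem 2.** *Let $(X,d,\mu)$ satisfy $\mathrm{BG}(0,n)$ with constant $C$. Let $K\subset X$ be compact, and let $O$ be an unbounded component of $X\setminus K$. Then, for every $o\in X$,*
$$
\liminf_{R\to\infty}\frac{\mu(B_R(o)\cap O)}{\mu(B_R(o))}\ge\frac1{C+1}. \tag{2}
$$
*Consequently $X$ has at most $C+1$ ends.*

*Proof.* Choose $a>0$ with $K\subset B_a(o)$. Let $R>3a$ and $U=B_R(o)\setminus O$, and take $p\in O$ with $L=d(p,o)>R$.

Since $X$ is locally connected, $O$ is open and its boundary lies in $K$. On a minimal geodesic from $p$ to $z\in U$, the first point $w$ outside $O$ therefore belongs to $K$. Thus $L-a<d(p,w)<L+a$, and so
$$L-a<d(p,z)<L+R.$$
A point $y$ of this geodesic with $L+2a-R<d(p,y)<L-a$ comes before $w$. Hence $y\in O$, and
$$
d(o,y)\le d(o,w)+d(p,w)-d(p,y)<a+(L+a)-(L+2a-R)=R .
$$
Now (BG) gives
$$
\mu(B_R(o)\setminus O)\le C\,\frac{V(L-a,\,L+R)}{V(L+2a-R,\,L-a)}\,\mu(B_R(o)\cap O).
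$$
As $O$ is unbounded, we may let $L\to\infty$. Since $\mathsf s_0(t)=t$, the fraction tends to $(R+a)/(R-3a)$. Letting $R\to\infty$ then proves (2).

Adding (2) over components shows that $X\setminus K$ has at most $C+1$ unbounded components. Any finitely many distinct ends lie in distinct unbounded components of the complement of a large closed ball. So there are at most $C+1$ ends. $\square$

## 4. Sharpness

Fix $k\in\mathbb R$, $n\ge1$, $C\ge1$, an integer $m\ge2$, and weights $w_1,\dots,w_m>0$ with sum $1$. Let $T$ be the metric star with center $o$ and $m$ legs. The legs are half-lines if $k\le0$, and segments of length $\pi/(4\sqrt k)$ if $k>0$. On the $i$-th leg, let $\mu$ be $w_i$ times length measure.

**Proposition 3.** *The star $(T,d,\mu)$ satisfies $\mathrm{BG}(k,n)$ with constant $C$ if and only if $w_i\ge1/(C+1)$ for every $i$.*

*Proof.* Necessity is (1) at $x=o$. For sufficiency, take $p,U,r_1,r_2,s_1,s_2$ as in (BG), and put
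$$S=S_{s_1,s_2}(p,U),\qquad Q=\frac{V(r_1,r_2)}{V(s_1,s_2)}.$$
The set $S$ is a finite union of intervals, so it is measurable.

*Step 1: one geodesic.* Let $\lambda$ be length measure on a minimal geodesic or ray $\gamma$ starting at $p$. We claim that
$$\lambda(U)\le Q\,\lambda(S). \tag{3}$$
We may assume $\lambda(U)>0$. Put
$$t=\sup\{d(p,z):z\in U\cap\gamma\}\in(r_1,r_2],\qquad t'=\min(t,s_2).$$
Then $\lambda(U)\le t-r_1$ and $\lambda(S)\ge t'-s_1>0$. So it suffices to check that
$$
\frac{t-r_1}{t'-s_1}\le\frac{V(r_1,t)}{V(s_1,t')}\le Q .
$$

By the choice of leg length, $\mathsf s_k^{n-1}$ is nondecreasing on $[0,t]$. Its mean over $[s_1,t']$ is therefore at most its mean over $[r_1,t]$. This is the first inequality.

The second inequality is clear if $t'=s_2$. If $t'=t<s_2$, the middle fraction is at most $1$, so adding $V(t,s_2)$ to its numerator and denominator does not decrease it. The result is $V(r_1,s_2)/V(s_1,s_2)\le Q$. This proves (3).

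*Step 2: decomposing $\mu$.* Suppose $p$ lies on leg $i$. For each $j$, let $\lambda_j$ be length measure on the geodesic or ray from $p$ to the far end of leg $j$. Then $\mu=\sum_j f_j\lambda_j$, where $f_i=w_i$ and, for $j\ne i$,
$$
f_j=\frac{w_i}{1-w_i}\,w_j\ \text{ between $p$ and $o$},\qquad f_j=w_j\ \text{ on leg $j$}.
$$
Both $w_i$ and $1-w_i$ lie in $[\frac1{C+1},\frac C{C+1}]$, so $\sup f_j\le C\inf f_j$ for every $j$. By (3),
$$
\mu(U)\le\sum_j(\sup f_j)\,\lambda_j(U)\le CQ\sum_j(\inf f_j)\,\lambda_j(S)\le CQ\,\mu(S).\qquad\square
$$

Taking $m=\lfloor C\rfloor+1$ and $w_i=1/m$ gives a point of degree $\lfloor C\rfloor+1$, for every $k$, $n$ and $C$. When $k=0$, this star also has $\lfloor C\rfloor+1$ ends. Taking $m=2$ with weights $\frac1{C+1}$ and $\frac C{C+1}$ gives equality in (1) for the lighter leg, and in (2) when $k=0$. Thus the degree bound, the bound on ends and both density bounds are optimal.
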